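# The spectral geometry of the equatorial Podleś sphere from two $q$-oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dąbrowski, Landi, Paschke and Sitarz found an equivariant isospectral spectral triple on the equatorial Podleś sphere whose real structure satisfies the commutant and first order conditions up to rapidly decaying operators. We give a short, self-contained proof. The representations are the entries of one reflection, the real structure exchanges two $q$-oscillators, and both conditions follow from four one-line commutators. Uniqueness of the Dirac operator is read off from a single term. We also show that the uniqueness statement depends on the algebra in which the error ideal is generated, and we settle both readings.

## 1. The theorem and its history

### The data

Let $0<q<1$ and $[x]=(q^x-q^{-x})/(q-q^{-1})$. (The case $q=1$, also allowed in [1], is the classical round sphere, where no error terms arise.) The $*$-algebra $\mathcal A=\mathcal A(S^2_q)$ has generators $a$ and $b=b^*$, with
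$$ba=q^2ab,\qquad a^*a+b^2=1,\qquad aa^*+q^{-4}b^2=1.\tag{1}$$

The Hopf $*$-algebra $\mathcal U=\mathcal U_q(su(2))$ has generators $k=k^*$, $k^{-1}$, $f$ and $e=f^*$. Its coproduct is $\Delta k=k\otimes k$ and $\Delta h=h\otimes k+k^{-1}\otimes h$ for $h=e,f$. Its antipode is $Sk=k^{-1}$, $Se=-q^{-1}e$, $Sf=-qf$. It acts on $\mathcal A$ by
$$\begin{aligned}
k\triangleright(a,b,a^*)&=(qa,\ b,\ q^{-1}a^*),\\
f\triangleright(a,b,a^*)&=(0,\ -q^{3/2}a,\ (1+q^2)q^{-3/2}b),\\
e\triangleright(a,b,a^*)&=(-(1+q^2)q^{-5/2}b,\ q^{1/2}a^*,\ 0).
\end{aligned}$$
A representation $\pi$ of $\mathcal A$ on a $\mathcal U$-module is *equivariant* if $h\,\pi(x)=\pi(h_{(1)}\triangleright x)\,h_{(2)}$.

We write the orthonormal basis of the spin $l$ module $V_l$ as
$$|l,m\rangle=\psi_{r,s},\qquad r=l+m,\quad s=l-m,\quad n=r+s=2l.$$
Then $k\psi_{r,s}=q^m\psi_{r,s}$ and $f\psi_{r,s}=\sqrt{[r+1][s]}\,\psi_{r+1,s-1}$. Vectors $\psi_{r,s}$ with a negative index are zero. Identities involving unbounded operators are meant on finite sums of basis vectors.

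On $\mathcal H_h=\bigoplus_{l=1/2,3/2,\dots}V_l$, the operators of [1] are
$$\begin{aligned}
\pi_\pm(a)\psi_{r,s}={}&q^{-s-\frac12}\frac{\sqrt{[r+1][r+2]}}{[n+2]}\psi_{r+2,s}
-q^{r+\frac12}\frac{\sqrt{[s][s-1]}}{[n]}\psi_{r,s-2}\\
&\pm q^{m+\frac12}\frac{[2]\sqrt{[r+1][s]}}{[n][n+2]}\psi_{r+1,s-1},\\
\pi_\pm(b)\psi_{r,s}={}&-q^{m+1}\frac{\sqrt{[r+1][s+1]}}{[n+2]}\psi_{r+1,s+1}
-q^{m+1}\frac{\sqrt{[r][s]}}{[n]}\psi_{r-1,s-1}\\
&\pm\frac{[r][s+1]-q^2[r+1][s]}{[n][n+2]}\psi_{r,s}.
\end{aligned}\tag{2}$$
(In [1], the vector $\psi_{r,s-2}=|l-1,m+1\rangle$ is misprinted as $|l-1,m\rangle$.)

Put $\mathcal H=\mathcal H_h\oplus\mathcal H_h$, $\pi=\pi_+\oplus\pi_-$ and $\gamma=1\oplus(-1)$. Let $F$ exchange the two summands. A real sequence $d=(d_l)$ acts on *level* $l$, that is on $V_l\oplus V_l$, as the scalar $d_l$. Define
$$J|l,m\rangle_\pm=i^{2m}|l,-m\rangle_\mp\quad\text{(antilinear)},\qquad D_d=dF,\qquad D=(l+\tfrac12)F.$$
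The $D_d$ are the candidate Dirac operators of [1]. Two real sequences $d^\pm$ appear there, but the required commutation with $J$ forces $d^+=d^-$.

We say that $D_d$ satisfies the *first order condition modulo* $\mathcal J$ if
$$[J\pi(x)J^{-1},[D_d,\pi(y)]]\in\mathcal J\qquad\text{for all }x,y\in\mathcal A.$$

### The error terms

Call an operator *banded* if it changes $l$ by a bounded amount. For banded $T$, write $T=O(g_l)$ if its restriction to level $l$ has norm at most $Cg_l$. The $O(1)$ operators are bounded and form a $*$-algebra $\mathcal B$. The classes $O(q^l)$, $O(lq^{2l})$ and $O(q^{2l})$ are two-sided $*$-ideals of $\mathcal B$.

The errors in [1] lie in "the ideal generated by" $L_q=q^l$. Generated in $\mathcal B$, this ideal is $\mathcal K_q^{\mathrm b}=\mathcal BL_q$, the class $O(q^l)$. Generated in $B(\mathcal H)$, as in [2, 4], it is a larger ideal $\mathcal K_q$ of compact operators.

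**Theorem.**

**(a)** Formulas (2) define two inequivalent, irreducible, equivariant $*$-representations of $\mathcal A$ by bounded operators. Here equivalence and irreducibility refer to the joint action of $\mathcal A$ and $\mathcal U$.

**(b)** $J$ is an equivariant antiunitary with $J^2=-1$, $J\gamma=-\gamma J$ and $JD=DJ$. The operator $D$ is odd, self-adjoint and commutes with $\mathcal U$. The eigenvalues of $|D|$ are $p=1,2,\dots$, with multiplicity $4p$. Thus $D$ has compact resolvent and spectral dimension 2.

**(c)** For all $x,y\in\mathcal A$, the commutator $[D,\pi(y)]$ is bounded, and
$$[J\pi(x)J^{-1},\pi(y)]=O(q^{2l}),\qquad [J\pi(x)J^{-1},[D,\pi(y)]]=O(lq^{2l}).$$
In particular, both lie in $\mathcal K_q^{\mathrm b}\subset\mathcal K_q$.

**(d)** The exact commutant condition fails: $[J\pi(b)J^{-1},\pi(b)]\neq0$.

**(e)** $D_d$ satisfies the first order condition modulo $\mathcal K_q^{\mathrm b}$ if and only if $D_d\in\lambda_1D+\lambda_0F+\mathcal K_q^{\mathrm b}$ for some real $\lambda_0,\lambda_1$.

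This covers all five propositions of [1]. Only (e) depends on which ideal is meant. With $\mathcal K_q$ in place of $\mathcal K_q^{\mathrm b}$, statement (e) is false. Section 5 gives a counterexample and the exact replacement.

### Previous proofs

- The note [1] calls (a) "a long but straightforward calculation" and defers the formulas for the commutant condition. It checks the first order condition with a symbolic computation program.
- D'Andrea and Dąbrowski [3] prove boundedness of the commutators, and give an approximate representation, by estimating the coefficients in (2).
- The most direct later treatment I know is by Dąbrowski, D'Andrea, Landi and Wagner [2], who cover all Podleś spheres. They take the representations from the classification of Schmüdgen and Wagner [6]. They then estimate the difference between the generators and auxiliary operators $z_{-1},z_0,z_1$, each a sum of three weighted shifts. The nine identities $[z_i,J_0z_jJ_0^{-1}]=0$ on which the argument rests are left to "direct computations".
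- Wagner [5] obtains the geometry by restriction from $SU_q(2)$, using the corresponding theorem for that space [4].

### What is new

The proof below uses no classification, no result about $SU_q(2)$ and no computer algebra. It never multiplies out the three-term formulas (2). Part (a) comes from the identity $\cos^2+\sin^2=1$ and a trace. Part (c) comes from the commutation relation of one $q$-oscillator. The criterion and counterexample in Section 5 are also new to my knowledge. They are not needed for the Theorem.

Several ingredients are known. The two-oscillator model is due to Biedenharn and Macfarlane [7], and the operators $\alpha,\beta$ below are those of Pusz and Woronowicz [8]. The matrix $(1+U)/2$ is the projector of Brzeziński and Majid [9]; see also [3]. Tensoring with spin $\frac12$ is applied to Podleś spheres in [10]. The idea of approximating $\pi$ is from [1, 3, 4], and the use of second differences for uniqueness follows [4].

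## 2. The representations are a reflection

The relations (1) say exactly that the self-adjoint matrix
$$U=\begin{pmatrix}b&a^*\\ a&-q^{-2}b\end{pmatrix}\tag{3}$$
has square 1. So a representation of $\mathcal A$ is the same thing as a self-adjoint unitary $2\times2$ operator matrix whose $q$-trace $\tau(U)=q^{-1}U_{11}+qU_{22}$ vanishes. We construct one that commutes with $\mathcal U$.

**Spin $\frac12$ Clebsch–Gordan maps.** Let $\mathcal V=\bigoplus_{l=0,1/2,1,\dots}V_l=\ell^2(\mathbb N)\otimes\ell^2(\mathbb N)$, with basis $\psi_{r,s}$ for $r,s\ge0$. Define
$$N\psi_{r,s}=n\psi_{r,s},\qquad \xi\psi_{r,s}=q^{-s/2}\sqrt{[r+1]}\,\psi_{r+1,s},\qquad \eta\psi_{r,s}=q^{r/2}\sqrt{[s+1]}\,\psi_{r,s+1}.$$
The definitions and the identity $[r+s]=q^{-s}[r]+q^r[s]$ give
$$\eta\xi=q\xi\eta,\qquad \xi\xi^*+\eta\eta^*=[N],\qquad q^{-1}\xi^*\xi+q\eta^*\eta=[N+2].\tag{4}$$

Define two maps $\mathcal V\to V_{1/2}\otimes\mathcal V=\mathcal V\oplus\mathcal V$ by
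$$u=\begin{pmatrix}-q^{1/2}\eta\\ q^{-1/2}\xi\end{pmatrix},\qquad v=\begin{pmatrix}\xi^*\\ \eta^*\end{pmatrix}.$$
These are the standard Clebsch–Gordan intertwiners, as we now check. They clearly intertwine $k$. On the target, $f$ acts as
$$\Delta f=\begin{pmatrix}q^{-1/2}f&k\\0&q^{1/2}f\end{pmatrix}.$$
Apply $(\Delta f)u=uf$ and $(\Delta f)v=vf$ to $\psi_{r,s}$. The lower components agree on inspection. The upper components reduce to $[s+1]=q[s]+q^{-s}$ and $[r+1]=q^{-1}[r]+q^r$, respectively. The check for $e$ is the same after exchanging $r\leftrightarrow s$, $q\leftrightarrow q^{-1}$ and the two components.

The three identities (4) can be read in two ways:
$$v^*u=0,\qquad v^*v=[N],\qquad u^*u=[N+2];\tag{5}$$
$$\tau(uv^*)=0,\qquad \tau(uu^*)=[N],\qquad \tau(vv^*)=[N+2].\tag{6}$$

Put $\hat u=u[N+2]^{-1/2}$ and $\hat v=v[N]^{-1/2}$, with $\hat v=0$ on $V_0$. By (5), they embed $V_{l-1/2}$ and $V_{l+1/2}$ isometrically and orthogonally in $V_{1/2}\otimes V_l$. Counting dimensions gives $\hat u\hat u^*+\hat v\hat v^*=1$, that is, $uu^*+vv^*=[N+1]$.

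**The reflection.** Choose a sign and set
$$c=\frac{\pm1}{[N+1]},\qquad \sigma=\sqrt{1-c^2},\qquad U=\hat u\sigma\hat v^*+\hat v\sigma\hat u^*+\hat vc\hat v^*-\hat uc\hat u^*.\tag{7}$$
Then $U$ is self-adjoint and commutes with $\mathcal U$. Since $\sigma$ vanishes on $V_0$, we have
$$U\hat v=\hat vc+\hat u\sigma,\qquad U\hat u=\hat v\sigma-\hat uc.$$
Hence $c^2+\sigma^2=1$ gives $U^2=1$.

The operator $U$ preserves the parity of $N$, so we restrict it to $V_{1/2}\otimes\mathcal H_h$. Since $[N+1]^2-1=[N][N+2]$, on $V_{1/2}\otimes V_l$ it equals
$$U=\frac{uv^*}{[n+2]}+\frac{vu^*}{[n]}\pm\frac1{[n+1]}\left(\frac{vv^*}{[n+2]}-\frac{uu^*}{[n]}\right).\tag{8}$$
By (6), $\tau(U)=0$. So $U$ has the form (3), and its entries define a bounded $*$-representation of $\mathcal A$.

**Proof of (a).** We first identify this representation with (2). Use $uu^*+vv^*=[n+1]$ and $[n]+[n+2]=[2][n+1]$ to write the last term of (8) as $\pm([n]-[2]uu^*)/([n][n+2])$. The first column of (8) is then
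$$a=\frac{q^{-1/2}\xi^2}{[n+2]}-\frac{q^{1/2}\eta^{*2}}{[n]}\pm\frac{[2]\xi\eta^*}{[n][n+2]},\qquad
b=-\frac{q^{1/2}\eta\xi}{[n+2]}-\frac{q^{1/2}\xi^*\eta^*}{[n]}\pm\frac{\xi\xi^*-q^2\eta\eta^*}{[n][n+2]}.$$
This is (2), term by term. For the last term, note that $q^{-s}[r]-q^{r+2}[s]=[r][s+1]-q^2[r+1][s]$.

The entries of $[\Delta k,U]=0$ and $[\Delta f,U]=0$ give $ka=qak$, $kb=bk$ and
$$fa=q^{-1}af,\qquad fb=bf-q^{3/2}ak,\qquad fa^*=qa^*f+(1+q^2)q^{-3/2}bk.$$
These relations and their adjoints are the equivariance conditions on generators.

The $V_l$ are pairwise inequivalent, so any invariant subspace is a sum of some of them. The operator $\pi_\pm(b)$ connects $V_l$ and $V_{l+1}$ in both directions, which gives irreducibility. An equivalence between $\pi_+$ and $\pi_-$ would be scalar on each $V_l$, and so would preserve the diagonal entries of $b$. At $\psi_{1,0}$ these entries are $\pm1/[3]$, so there is no equivalence. ∎

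## 3. The real structure exchanges two oscillators

**Proof of (b).** The signs and the assertions about $D$ follow directly from the definitions, since $2m$ is odd.

Equivariance of $J$ means that it is the antiunitary part of an antilinear operator $T$ with $hT=T(Sh)^*$ for all $h\in\mathcal U$. On the basis one reads off
$$JkJ^{-1}=k^{-1},\qquad JfJ^{-1}=-e,\qquad JeJ^{-1}=-f.$$
Since $kf=qfk$ and $ke=q^{-1}ek$, the operator $T=Jk$ has the required property. ∎

On $\ell^2(\mathbb N)$ define $A|r\rangle=\sqrt{1-q^{2r+2}}\,|r+1\rangle$ and $Q|r\rangle=q^r|r\rangle$. Then
$$QA=qAQ,\qquad [A^*,A]=(1-q^2)Q^2.\tag{9}$$
On $\mathcal V$ put
$$\alpha=A\otimes1,\qquad \beta=Q\otimes A,\qquad\qquad \alpha'=1\otimes A,\qquad \beta'=A\otimes Q.$$
Write $\equiv$ for equality up to $O(q^{2l})$. The basic observation is that $Q\otimes Q=q^N\equiv0$.

**Lemma 1.** For both signs, $\pi_\pm(a)\equiv\alpha^2-q\beta^{*2}$ and $\pi_\pm(b)\equiv-q(\beta\alpha+\alpha^*\beta^*)$.

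*Proof.* We have $(\xi,\eta)=(\alpha,\beta)\,q^{-N/2}(1-q^2)^{-1/2}$. Therefore
$$\hat u=\begin{pmatrix}-q\beta\\ \alpha\end{pmatrix}(1-q^{2N+4})^{-1/2},\qquad \hat v=\begin{pmatrix}\alpha^*\\ \beta^*\end{pmatrix}(1-q^{2N})^{-1/2},$$
the second formula holding off $V_0$. The scalar factors are $\equiv1$. Also $|c|\le q^N$ and $0\le 1-\sigma\le c^2$, so $c\equiv0$ and $\sigma\equiv1$. By (7),
$$U\equiv\begin{pmatrix}-q\beta\\ \alpha\end{pmatrix}\begin{pmatrix}\alpha&\beta\end{pmatrix}+\text{adjoint}.$$
Now read off the first column. ∎

**Lemma 2.** The $*$-algebra generated by $\alpha,\beta$ commutes up to $O(q^{2l})$ with the $*$-algebra generated by $\alpha',\beta'$.

*Proof.* By the Leibniz rule it suffices to check generators. For $X,Y\in\{A,A^*\}$,
$$\begin{aligned}
[X\otimes1,\ 1\otimes Y]&=0,& [X\otimes1,\ Y\otimes Q]&=[X,Y]\otimes Q,\\
[Q\otimes X,\ 1\otimes Y]&=Q\otimes[X,Y],\qquad& [Q\otimes X,\ Y\otimes Q]&=QY\otimes XQ-YQ\otimes QX.
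\end{aligned}$$
By (9), each right-hand side is a bounded banded operator times $Q\otimes Q$. ∎

**Proof of (c).** Let $\mathcal L$ be the span of the words of even length in $\alpha,\beta,\alpha^*,\beta^*$, acting in the same way on both summands of $\mathcal H$. Define $\mathcal R$ likewise from $\alpha',\beta'$. Both algebras commute with $F$, and $[\mathcal R,\mathcal L]\equiv0$ by Lemma 2.

Conjugation by the antiunitary $\psi_{r,s}\mapsto i^{r-s}\psi_{s,r}$ sends $\alpha$ to $i\alpha'$ and $\beta$ to $-i\beta'$. Hence $J\mathcal LJ^{-1}=\mathcal R$. By Lemma 1, for any $x,y\in\mathcal A$ there are $X\in\mathcal L$ and $Y\in\mathcal R$ with
$$\pi(y)\equiv X,\qquad J\pi(x)J^{-1}\equiv Y.\tag{10}$$
This proves the first estimate.

Since $D=\frac12F(N+1)$, we get
$$[D,\pi(y)]=\tfrac12F[N,X]+O(lq^{2l}).$$
Each word changes $N$ by a fixed amount, so $[N,X]$ again lies in $\mathcal L$. Thus $[D,\pi(y)]$ is bounded, and $[Y,[N,X]]\equiv0$ gives the second estimate. ∎

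**Proof of (d).** Restrict $B=\pi(b)$ and $B'=J\pi(b)J^{-1}$ to the span of the vectors $|l,\frac12\rangle_+$. Their matrices are those of $\pi_+(b)$ at $m=\frac12$ and of $\pi_-(b)$ at $m=-\frac12$. By (2), both are tridiagonal, and the entries of $B$ next to the diagonal are nonzero and equal to $q$ times those of $B'$.

So $B-qB'$ is diagonal. If $B$ and $B'$ commuted, this diagonal matrix would commute with $B$ and hence be scalar. But its first entry is $(1-q^3)/[3]\ne0$, while its entries tend to $0$ because $c\equiv0$ in (7). ∎

## 4. Uniqueness

**Proof of (e).** By (10), $[F,\pi(y)]\equiv0$. Together with (c), this proves the "if" part.

For the converse, put $d''_l=d_{l+2}-2d_{l+1}+d_l$. By (2), the parts of $\pi(a)$ and $J\pi(a)J^{-1}$ that raise $l$ are
$$P=\alpha^2(1-q^{2N+4})^{-1},\qquad P'=-\alpha'^2(1-q^{2N+4})^{-1}.$$
They commute exactly, because $\alpha^2$ and $\alpha'^2$ commute and both raise $N$ by 2. Their product is bounded below, because $A$ is.

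The part of $[J\pi(a)J^{-1},[D_d,\pi(a)]]$ that raises $l$ by 2 is therefore
$$F[P',[d,P]]=F\,(P'dP-P'Pd-dPP'+PdP')=-FPP'\,d''.\tag{11}$$
So the first order condition modulo $\mathcal K_q^{\mathrm b}$ forces $d''_l=O(q^l)$. The sequence
$$\varepsilon_l=\sum_{j\ge0}(j+1)\,d''_{l+j}\tag{12}$$
is then $O(q^l)$ and satisfies $\varepsilon''=d''$. Hence $d-\varepsilon$ is an affine function of $l$. ∎

This completes the proof of the Theorem.

## 5. Supplement: ideals of $B(\mathcal H)$

**Proposition.** Let $\mathcal J$ be a two-sided ideal of $B(\mathcal H)$ containing $L_q$.

1. $D_d$ satisfies the first order condition modulo $\mathcal J$ if and only if $d''\in\mathcal J$.
2. For $\mathcal J=\mathcal K_q$, this implies $d_l=\lambda_1(l+\frac12)+\lambda_0+O(e^{-\delta\sqrt l})$ for some $\delta>0$. So $D$ is unique up to rescaling, an odd constant, and an infinitesimal of arbitrarily high order.
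3. The remainder in part 2 need not belong to $\mathcal K_q$.

*Proof of 1.* Suppose that $Z=[J\pi(a)J^{-1},[D_d,\pi(a)]]$ lies in $\mathcal J$. Since $Z$ changes $l$ by at most 2, its part (11) equals
$$\frac15\sum_{\omega^5=1}\omega^{-2}\,\omega^{|D|}Z\,\omega^{-|D|},$$
which lies in $\mathcal J$. As $FPP'$ has a bounded left inverse, $d''\in\mathcal J$.

Conversely, let $d''\in\mathcal J$. Then $d''$ is bounded, so $d_l=O(l^2)$. The errors in (10) therefore contribute $O(l^2q^{2l})$ to the double commutator, and such terms lie in $\mathcal J$.

It remains to treat words $X\in\mathcal L$ and $Y\in\mathcal R$, changing $l$ by integers $\nu$ and $\nu'$. Extend $d$ to negative $l$ so that $d''_l=0$ there. On level $l$,
$$[Y,[d,X]]=[Y,X]\,(d_{l+\nu}-d_l)-XY\,(d_{l+\nu+\nu'}-d_{l+\nu}-d_{l+\nu'}+d_l).$$
The first term is $O(l^2q^{2l})$ by Lemma 2. The last bracket is a finite linear combination of translates of $d''$, because $(z-1)^2$ divides the Laurent polynomial $(z^\nu-1)(z^{\nu'}-1)$.

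The nonzero eigenvalues of a translate are eigenvalues of $d''$, with multiplicities increased by at most a constant factor. So each translate is a finite sum of operators $W^*d''W$, with $W$ a partial isometry, and lies in $\mathcal J$.

*Proof of 2.* Index the levels by $p=l+\frac12$, so that level $p$ has dimension $4p$. Any $T\in\mathcal K_q$ is a finite sum $\sum B_iL_qC_i$ with $B_i,C_i$ bounded. Truncating $L_q$ at level $p$ approximates $T$ to within $Cq^p$ by an operator of rank $O(p^2)$. So the singular values of $T$ satisfy
$$\mu_j(T)\le Ce^{-\delta\sqrt j}\qquad\text{for some }C,\delta>0.\tag{13}$$
Hence $|d''_p|\le\mu_{4p}(d'')\le Ce^{-2\delta\sqrt p}$. Formula (12) now gives the claim.

*Proof of 3.* Let $t_p=q^{2^{j+1}}$ if $p=4^j$ with $j\ge0$, and $t_p=0$ otherwise.

The levels $2^j<p\le2^{j+1}$ have total dimension at least $4\cdot4^j$, which is the dimension of level $4^j$. On these levels, $L_q\ge q^{2^{j+1}}$. Let $W$ map the basis of each level $4^j$ injectively into the basis of these levels, and vanish on all other levels. Then $0\le t\le W^*L_qW$, and both operators are diagonal. So $t\in\mathcal K_q$.

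Put $\varepsilon_p=\sum_{j\ge0}(j+1)t_{p+j}$ and $d_p=p+\varepsilon_p$. Then $d''=t$, so by part 1 the operator $D_d$ satisfies the first order condition modulo $\mathcal K_q$.

However, $\varepsilon_p\ge q^{2^{j+1}}$ for every $p\le4^j$, and these levels have total dimension more than $16^j$. Thus $\mu_{16^j}(\varepsilon)\ge q^{2^{j+1}}$, whereas (13) would give the bound $Ce^{-\delta4^j}$. So $\varepsilon\notin\mathcal K_q$.

Since $\varepsilon_p\to0$, the operator $D_d-\lambda_1D-\lambda_0F$ is compact only for $(\lambda_1,\lambda_0)=(1,0)$. In that case it equals $\varepsilon F$, which is not in $\mathcal K_q$. ∎
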